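\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\let\p=\partial
\let\Om=\Omega

\title{Page curves for exactly solvable black holes fed by arbitrary quantum matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We evaluate the island formula in the RST-BPP family of 2-dimensional gravities when a black hole, once formed, absorbs an arbitrary quantum state obeying the quantum null energy condition (QNEC). The Page curve is found in closed form, with no adiabatic or late-time expansion, as the lower envelope of straight lines labelled by the points of the quantum apparent horizon. We then solve the inverse problem. A curve is the Page curve of some infalling state if and only if it obeys the QNEC with the Hawking flux, together with one inequality at each end. A stronger Riccati inequality singles out the curves produced by classical matter. The Page time is less than a third of the lifetime for every classical flux and less than a half for every pure state, and both constants are sharp. Classical matter causes no further Page transition unless its flux exceeds three times the Hawking flux, while stronger fluxes can produce any countable set of transitions. In particular, the second transition reported for bath-removed black holes is a crossover in which the island moves continuously.}

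\begin{document}
\maketitle

\section{Introduction and motivation}
If black hole evaporation is unitary, the entropy of the Hawking radiation \cite{Hawking} must eventually turn over and follow a Page curve \cite{Page}. Semiclassical gravity reproduces this behavior through the island formula \cite{EW,Penington,AEMM,AMMZ},
\beq
S(R)=\min\ \mathrm{ext}_I\left[\frac{\mathrm{Area}(\p I)}{4G_{\rm N}}+S_{\rm matter}(R\cup I)\right].
\eeq
The answer depends on what has been thrown into the black hole. This raises two questions. What is the Page curve for a general infalling state, and which curves can occur at all?

Two-dimensional dilaton gravity \cite{CGHS} is a natural place to ask them, because the backreaction can be solved exactly. The models of Russo, Susskind and Thorlacius (RST) \cite{RST} and of Bose, Parker and Peleg (BPP) \cite{BPP} belong to a solvable one-parameter family \cite{Cruz}. Islands in the RST model were found in Refs.~\cite{Gautason,HSS}. Wang, Li and Wang \cite{WLW} extended the calculation to the whole family at leading order. For a single collapsing shell they obtained a curve that rises at the rate $N/12$, turns at a third of the lifetime and falls at the rate $N/24$, where $N$ is the central charge. For a black hole whose bath is switched off they found a plateau ending in a second transition, at which the island jumps. They also asked why the purification is slower than Page's argument suggests.

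Later work has treated further special histories. Saito \cite{Saito} analyzed two shells in the RST model, by approximation and numerically. In JT gravity, thermal baths were studied in Ref.~\cite{Chen}, and adiabatic rules for general radiation regions and infalling objects were developed in Refs.~\cite{Stream,Recovery}. Pulses in JT and RST gravity are used to probe multipartite islands in Ref.~\cite{Basu}. Quantum focusing along outgoing rays in the presence of an island was checked in Refs.~\cite{Matsuo,IMT}. We know of no exact formula for a general infalling state, and of no characterization of the possible Page curves.

In this paper we give both for the RST-BPP family. The formula is Eq.~\eqref{main}. The necessary and sufficient conditions are (i)--(iii) of Sec.~\ref{sec:general} for quantum matter and Eq.~\eqref{Pcal} for classical matter. We use the same generalized entropy as Ref.~\cite{WLW}: $N$ is large, the radiation is collected at future null infinity, the island is empty or has one endpoint, and the two chiralities contribute additively. The word ``exact'' always refers to this functional.

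Several ingredients are borrowed. Our reduction to one variable is in the spirit of the quantum maximin construction \cite{maximin}, and the exchange of minimizations in Sec.~\ref{sec:exact} is an instance of Toland's duality \cite{Toland}. The link between the QNEC and the outward motion of extremal surfaces is known from holography \cite{KL,EWN}. The relation between flux and entropy in conformal vacua, and its form as a linear second-order equation, appear in Refs.~\cite{BS,Ecker}.

Section two sets up the model for a general incoming state. Section three derives the Page curve, and section four determines which curves are realizable. Section five gives the consequences for the Page time, the purification rate and the Page transitions, including the bath-removed black hole. We close with a summary and the limitations of the analysis.

\section{RST-BPP model with a general incoming state}
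We use the conventions of Ref.~\cite{WLW}, with $\lambda=1$ and $N$ free massless scalars. The Kruskal coordinates are written as
\beq
x\equiv x^+=e^{v},\qquad y\equiv-x^-=e^{-\sigma^-},
\eeq
so that $v$ and $\sigma^-$ are the flat null coordinates of the initial vacuum.

\subsection{CFT coupling and entanglement entropy}\label{sec:state}
The incoming state may be pure or mixed, and it coincides with the vacuum for $v<v_0=\log x_0$. It enters the problem through two functions. The first is the flux $\langle T_{vv}\rangle=\frac{N}{12\pi}T(v)$, in a unit in which the Hawking flux is $1/4$. The second is $\frac N6s(v)$, the entropy of the left-movers arriving before $v$ minus its vacuum value. We assume the conformal QNEC, proposed in Ref.~\cite{Wall} and derived holographically in Ref.~\cite{KL}:
\beq\label{qnec}
q\equiv T-s''-s'^2\ge0 .
\eeq

A \emph{history} is a pair $(T,s)$ that vanishes for $v<v_0$ and obeys
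\beq
q\ge M\,\delta(v-v_0),\qquad M\ge4 .
\eeq
Here $T$ is a measure of compact support, $s$ is continuous, and $s'$ has bounded variation and compact support. Thus a shell of mass $M$ forms the black hole, and anything allowed by the QNEC may follow. We call a history \emph{pure} if $s$ returns to zero, and \emph{classical} if $s\equiv0$. Shells and corners of $s$ are the usual limits of narrow pulses.

Every pure history is realized by a state. Take the vacuum of the coordinate $\chi(v)$ with $\chi'=e^{-2s}$. Its flux is $-\frac12\{\chi,v\}=s''+s'^2$. The entropy of the left-movers in $(v,v_A)$ is \cite{HLW}
\beq
\frac N6\log\frac{\chi(v_A)-\chi(v)}{\sqrt{\chi'(v_A)\chi'(v)}}=\frac N6\left[\log v_A+s(v)\right]+o(1),\qquad v_A\to\infty .
\eeq
A coherent displacement of the scalars then adds any desired $q\ge0$ to the flux. It changes no entropy, since it is a product of local unitaries. In these states Eq.~\eqref{qnec} holds by construction.

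\subsection{Solutions of geometry}
In the gauge $\rho=\phi$, the parameter $a\ge0$ of the family is absorbed in $\Om=e^{-2\phi}+a\phi+{\rm const}$, and the spacetime ends at $\Om=1/4$. The field equations are $\p_+\p_-\Om=-1$ and $\p_\pm^2\Om=-T_{\pm\pm}-t_\pm$, with $T_{++}=T/x^2$, $T_{--}=0$ and $t_\pm=-1/4(x^\pm)^2$ \cite{Cruz,WLW}. Their solution is
\beq\label{Omega}
\Om=x(y-P)+E-\frac14\log 4xy,\qquad E(v)=\int_{-\infty}^vT\,dv',\qquad P(v)=\int_{-\infty}^vTe^{-v'}dv'.
\eeq
The final values are denoted by $E_\infty$ and $P_\infty\equiv e^{-\sigma_\infty}$.

The observer $A$ sits on future null infinity at $y_A=e^{-\sigma}>P_\infty$. Its affine retarded time $u$ is given by $e^{-u}=y_A-P_\infty$. It is convenient to also use
\beq
t=-\log(1-P_\infty/y_A)=\log(1+P_\infty e^u),\qquad \frac{d\sigma}{du}=e^{-t},\qquad\frac{dt}{du}=1-e^{-t}.
\eeq
At late times $t$ is $u$ shifted by a constant. The outgoing flux is $\langle T_{uu}\rangle=\frac{N}{48\pi}(1-e^{-2t})$.

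We call the time $\sigma$ \emph{regular} if the ray reaching $A$ keeps away from the singularity, in the sense that $\Om(x,y_A)\ge3$ for all $x\ge x_0$. For a single shell this excludes only the last eleven units of a lifetime $4M$.

\subsection{Generalized entropy and the quantum apparent horizon}
Let the island end at a point $I=(x,y)$ spacelike to $A$, so that $L\equiv\log(y_A/y)>0$. The area term is $\frac N6[\Om(I)-\rho(I)]$ \cite{Fiola,HSS,WLW}. The right-movers left the origin before $v_0$ and are in the $\sigma^-$ vacuum. The matter entropy is therefore
\beq
S_{\rm matter}=\frac N6\left[\rho_A+\log v_A+\rho(I)+\frac12\log xy+\log L+s(v)\right],
\eeq
where $\rho_A$ is the conformal factor at $A$ in the coordinates $(v,\sigma^-)$. Without an island only the first two terms are present, and we discard the common $\log v_A$. Since $e^{-2\phi}/\Om\to1$ at null infinity, $\rho_A=t/2$ for every $a$. The entropy without an island is thus $Nt/12$, and with an island it is
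\beq\label{Gamma}
S_{\rm gen}=\frac N{12}t+\frac N6\Gamma,\qquad \Gamma(x,y)=xy+F(x)+G(y),
\eeq
\beq\label{FG}
F=E-xP+\frac v4+s,\qquad G=\frac14\log y+\log L .
\eeq
The additive constant of the area term has been fixed as in the shell calculation of Ref.~\cite{WLW}. The parameter $a$ has dropped out completely.

Both $F$ and $G$ are concave, because
\beq\label{concave}
x^2F''=-\mu,\qquad \mu\equiv q+\left(s'+\tfrac12\right)^2\ge0,\qquad y^2G''=-\left(\frac1L-\frac12\right)^2 .
\eeq
For classical matter $\mu=T+1/4$. The condition $\p_x\Gamma=0$ defines the quantum apparent horizon,
\beq
y_*(v)\equiv e^{-\sigma_*(v)}=-F'(x)=P-\frac{s'+1/4}{x},\qquad \frac{dy_*}{dv}=\mu e^{-v},
\eeq
which we take to be continuous from the right. It is nondecreasing, equals $-1/4x$ before the shell, and equals $P_\infty-1/4x$ at late times. Hence
\beq\label{range}
\frac{M-1/4}{x_0}\le y_*(v)<P_\infty\qquad(v\ge v_0).
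\eeq
To each point of this horizon we attach the number
\beq\label{Sigma}
\Sigma(v)=xy_*+F+\frac14\log y_*=E+s-s'-\frac14+\frac14\log xy_* .
\eeq
By concavity, $x'y_*+F(x')$ is largest at $x'=x$. Comparing with $x'=x_0$, where $F=\frac14\log x_0$, gives
\beq\label{Sigmabound}
\Sigma(v)\ge\gamma(M-\tfrac14),\qquad\gamma(z)\equiv z+\tfrac14\log z .
\eeq

\section{Islands for an arbitrary incoming state}
The conclusion of this section is that the search over all quantum extremal surfaces (QESs) reduces to the minimization of an explicit function along the quantum apparent horizon. No extremality equation has to be solved.

\subsection{Reduction to one variable}\label{sec:reduction}
The function $G$ is strictly concave on $(0,y_A)$, and $G'$ runs from $+\infty$ to $-\infty$. So $K(x)\equiv\max_y[xy+G(y)]$ is attained at a unique point $\hat y(x)=K'(x)$, determined by
\beq\label{ridge}
x\hat y=\frac1L-\frac14,\qquad\text{or}\qquad z\equiv xy_A=e^L\left(\frac1L-\frac14\right).
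\eeq
The last expression decreases with $L$. Hence $\hat y$ increases with $x$ towards $y_A$, and it decreases with $\sigma$. The value $K$ also decreases with $\sigma$. For $x\ge x_0$, Eq.~\eqref{range} gives $z>15/4$, and therefore $L<1/2$ and $x\hat y>7/4$.

Define $W=F+K$. Then
\beq\label{W}
W'=\hat y-y_*,\qquad x^2W''=\mu_c-\mu,\qquad \mu_c=\left(1-\frac1{4x\hat y}\right)^{-2}>1\quad(x\ge x_0).
\eeq
Every QES has $y=\hat y(x)$ and $\Gamma=W(x)$. None lies before the shell, where $\p_x\Gamma=y+1/4x>0$.

We need one inequality on the shell:
\beq\label{shell}
\Gamma(x_0,y)>0\qquad\text{if}\quad x_0y\ge1\quad\text{and}\quad -G'(y)\le x_0 .
\eeq
Indeed, the second condition says $1/L\le x_0y+1/4$, so that $\Gamma\ge\gamma(x_0y)-\log(x_0y+1/4)>0$. Taking $y=\hat y(x_0)$ shows that $W(x_0)>0$. Also $W\to\infty$ as $x\to\infty$, since $\hat y\to y_A>P_\infty$.

It follows that a nonpositive infimum of $W$ on $[x_0,\infty)$ is attained at an interior point. A concave function plus a $C^1$ function can have a local minimum only where the concave one is differentiable. So $W'=0$ at this point, and it is a QES. Comparing with the empty island, we obtain
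\beq\label{minW}
S=\frac N{12}t+\frac N6\log Y,\qquad \log Y=\min\Big\{0,\ \inf_{x\ge x_0}W(x)\Big\}.
\eeq

It remains to check that the QES belongs to the spacetime. Equation~\eqref{ridge} gives $x(y_A-\hat y)<(e^L-1)/L<2$. For $x_0\le x'\le x$ and $\hat y\le y'\le y_A$, Eq.~\eqref{Omega} then gives $\Om(x',y')>\Om(x',y_A)-2$, which is at least $1$ at a regular time. Moreover $\p_y\Om>0$ for $xy>1/4$, so all times before a regular time are regular. At a regular time, therefore, the singularity does not enter the past of any QES.

\subsection{The exact Page curve}\label{sec:exact}
Suppose that $F(x_0)=\frac14\log x_0$, and that on $[x_0,\infty)$ we can write $F(x)=\inf_j(\alpha_j-xy_j)$ for some family of lines with $1/x_0\le y_j<y_A$. We claim that
\beq\label{dual}
\min\Big\{0,\ \inf_{x\ge x_0}W\Big\}=\min\Big\{0,\ \inf_j\,[\alpha_j+G(y_j)]\Big\}.
\eeq
Since $K(x)\ge xy_j+G(y_j)$ for all $x$ and $j$, the left side is at least the right side. For the converse put $x_j=-G'(y_j)$. If $x_j>x_0$, then $K(x_j)=x_jy_j+G(y_j)$, and so $W(x_j)\le\alpha_j+G(y_j)$. If $x_j\le x_0$, then $\alpha_j+G(y_j)\ge\Gamma(x_0,y_j)>0$ by Eq.~\eqref{shell}, and this line does not contribute. This proves the claim.

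Now choose for the lines the tangents of $F$, which qualify by Eq.~\eqref{range}. For the tangent at $v$, the quantity $\alpha_j+G(y_j)$ equals $\Sigma(v)+\log[\sigma_*(v)-\sigma]$. \emph{For every history, every value of $a$ and every regular time, the entropy of the radiation is therefore}
\beq\label{main}
\boxed{\ S=\frac N{12}t+\frac N6\log Y(\sigma),\qquad Y(\sigma)=\min\Big\{1,\ \inf_{v\ge v_0}e^{\Sigma(v)}\left[\sigma_*(v)-\sigma\right]\Big\}.\ }
\eeq
The function $Y$ is a lower envelope of decreasing straight lines. It equals $1$ up to the Page time
\beq
\sigma_P=\inf_{v\ge v_0}\left[\sigma_*(v)-e^{-\Sigma(v)}\right]
\eeq
and decreases afterwards. No infalling matter can bring back the phase without an island.

The position of the island can be read from the curve. A dominant QES supplies a line that touches $Y$ at $\sigma$. If its slope is $-k$, then
\beq\label{position}
L=\frac Yk,\qquad y_I=e^{-\sigma-L},\qquad x_Iy_I=\frac1L-\frac14 .
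\eeq
By Eq.~\eqref{Sigmabound}, $L\le e^{-\gamma(M-1/4)}$. Since $L$ decreases strictly with $\sigma$ and $xy_*$ increases strictly with $x$, the coordinate $x_I$ increases with time.

Where $Y$ is differentiable, $k=-Y'$ and the dominant QES is unique. At a corner of $Y$, the limits of the minimizers of $W$ from the two sides are minimizers with different $L$. Thus corners of the Page curve and jumps of the island are the same events, and we call them \emph{Page transitions}.

\subsection{Page curves for classical infalling matter}
It is useful to have an elementary form of $K$. For $x\ge x_0$,
\beq
K=\tfrac14\log y_A+z-1-\log z+\theta/z,\qquad0\le\theta\le1 .
\eeq
The lower bound follows by inserting $L=1/z$ in $K=\frac14\log y_A+\max_L(ze^{-L}-L/4+\log L)$. For the upper bound, Eq.~\eqref{ridge} gives
\beq
\frac\theta z=1-\Big(1-\frac L4\Big)\frac{e^L-1}{L}+\frac{3L}4+\log\Big(1-\frac L4\Big)\le\frac L4+\frac{L^2}8\le\frac1z ,
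\eeq
where we used $L<1/2$ and $Lz<2$. For any history we then have
\beq\label{Wapprox}
W=E+x(P_\infty-P)+s+ze^{-t}-1-\tfrac34\log z+\theta/z .
\eeq

For classical matter $T\ge0$. Then $E-xP$ is concave in $x$ and is the infimum of its tangents $E(v')-xP(v')$. Fix $v'\ge v_0$ and let $\epsilon=1-P(v')/y_A$. With this tangent, Eq.~\eqref{Wapprox} without its last term is smallest at $z=3/4\epsilon$, where it equals
\beq
B(v')=E(v')+\frac34\log\left(1-\frac{P(v')}{y_A}\right)-c_0,\qquad c_0=\frac14-\frac34\log\frac43=0.034\ldots
\eeq
If $B\le0$, then $1/z\le\frac43e^{-4(E-c_0)/3}<2e^{-4M/3}$. The minimum also lies at $x\ge x_0$, because $z(1-\epsilon)=\frac34(1/\epsilon-1)\ge E\ge x_0P=x_0y_A(1-\epsilon)$. Therefore
\beq\label{classical}
\log Y=\min\Big\{0,\ \inf_{v\ge v_0}B(v)\Big\}+\delta,\qquad0\le\delta\le2e^{-4M/3}.
\eeq
For one shell this gives $S\simeq\min[\frac N{12}t,\ \frac N6(M-c_0)-\frac N{24}t]$, the curve of Refs.~\cite{Gautason,HSS,WLW}. For $n$ shells the infimum runs over $n$ explicit terms, which extends the two-shell analysis of Ref.~\cite{Saito}.

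\section{Realizable Page curves}
We now prescribe the curve and look for the matter. Fix $P_\infty$, which determines the outgoing flux and the relation between $u$ and $\sigma$. Fix also two times $\sigma_P<\sigma_f<\sigma_\infty$, and write $y_f=e^{-\sigma_f}$. Let $Y$ be a positive continuous function on $(-\infty,\sigma_f]$, equal to $1$ for $\sigma\le\sigma_P$ and smaller afterwards. We say that a history \emph{realizes} $Y$ if it has the given $P_\infty$, the time $\sigma_f$ is regular, and Eq.~\eqref{main} returns $Y$.

\subsection{General quantum states}\label{sec:general}
\emph{Let $M_0\ge4$. The curve $Y$ is realized by a history with $M\ge M_0$ if and only if}
\begin{itemize}
\item[(i)] $Y$ \emph{is concave;}
\item[(ii)] $k_i\equiv-Y'(\sigma_P^+)$ \emph{satisfies} $\log k_i\ge\gamma(M_0-\frac14)$\emph{;}
\item[(iii)] $k_f\equiv-Y'(\sigma_f^-)$ \emph{satisfies} $k_f(\sigma_\infty-\sigma_f)<Y(\sigma_f)$.
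\end{itemize}
\emph{When these conditions hold, the history can be chosen pure.}

Condition (ii) is a lower bound on the Page time of a heavy black hole. By Eq.~\eqref{position}, condition (iii) places the last island behind the line $y=P_\infty$. To interpret (i), differentiate $e^{6S/N}=e^{t/2}Y$ twice:
\beq
\p_u^2e^{6S/N}=\tfrac14(1-e^{-2t})\,e^{6S/N}+e^{-3t/2}\,Y''(\sigma).
\eeq
Concavity of $Y$ is therefore equivalent to
\beq\label{qnecout}
\p_u^2S+\frac6N(\p_uS)^2\le2\pi\langle T_{uu}\rangle ,
\eeq
which is the QNEC for the fine-grained entropy of the radiation.

The conditions are necessary. An infimum of linear functions is concave, which is (i). Every line in Eq.~\eqref{main} has slope at most $-e^{\gamma(M-1/4)}$, which gives (ii). The line of a dominant QES at $\sigma_f$ has $e^\Sigma\ge k_f$, and it vanishes at $\sigma_*>\sigma_\infty$ by Eq.~\eqref{range}. This gives (iii).

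For sufficiency we construct first $F$, then the state, and finally check regularity. For $k\in[k_i,k_f]$ let $\ell_k(\sigma)=k(\sigma_k-\sigma)$ be the supporting line of $Y$ with slope $-k$. By (i), $Y=\min\{1,\min_k\ell_k\}$. The zero $\sigma_k$ is continuous and decreasing in $k$, and by (iii)
\beq\label{sigmak}
\sigma_\infty<\sigma_{k_f}\le\sigma_k\le\sigma_{k_i}=\sigma_P+1/k_i<\sigma_\infty+1/k_i .
\eeq
Define
\beq\label{F1}
y_k=e^{-\sigma_k},\qquad\alpha_k=\log k-\tfrac14\log y_k,\qquad F_1(x)=\min_k(\alpha_k-xy_k),
\eeq
so that $\alpha_k+G(y_k)=\log\ell_k(\sigma)$. The function $F_1$ is concave and decreasing, and it meets $\frac14\log x$ at a unique point $x_0$.

A value of $k$ attaining the minimum at $x_0$ satisfies $\gamma(x_0y_k)=\log k$. Hence $x_0y_k\ge M_0-1/4$ by (ii). By Eq.~\eqref{sigmak}, all other values satisfy $x_0y_k\ge\frac{15}4e^{-1/k_i}>1$. Equation~\eqref{dual} therefore applies, and it gives
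\beq
\min\Big\{0,\inf_{x\ge x_0}(F_1+K)\Big\}=\log Y .
\eeq

Next choose a large $x_1=e^{v_1}$. Let $s'=-1/2$ on $(v_0,v_1)$, let $s'=+1/2$ on $(v_1,2v_1-v_0)$, and let $s=0$ elsewhere. On $[v_0,v_1)$ take $q=-x^2F''$, where $F=\frac14\log x$ before $x_0$ and $F=F_1$ after it. This $q$ is nonnegative, and it contains a shell of mass $\frac14-x_0F_1'(x_0^+)\ge M_0$ at $v_0$. By Eq.~\eqref{concave}, the history has precisely this $F$ up to $x_1$.

After $v_1$ we take $q=0$. The term $(s'+\frac12)^2$ then raises $y_*$ by at most $1/x_1$, which is less than $P_\infty-y_{k_f}$ for large $x_1$. We add a shell of positive mass at $v_1$ to bring the final value of $y_*$ to $P_\infty$. With $T=q+s''+s'^2$ this is a pure history, and Sec.~\ref{sec:state} provides a state for it.

The change after $x_1$ does not affect the curve. For $x\ge x_1$ both $F$ and $F_1$ have slope at least $-P_\infty$, and $K\ge xP_\infty+G(P_\infty)$. So for $\sigma\le\sigma_f$, both $F+K$ and $F_1+K$ are at least
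\beq
F_1(x_1)+x_1P_\infty+\tfrac14\log P_\infty+\log(\sigma_\infty-\sigma_f).
\eeq
This is positive for large $x_1$, because $y_k\le y_{k_f}<P_\infty$.

Finally, Eq.~\eqref{Omega} gives
\beq\label{dOmega}
\p_v\Om=x(y-y_*)-s'-\tfrac12 .
\eeq
On the ray $y=y_f$ this is positive for $v_0<v<v_1$. It stays positive afterwards if $x_1(y_f-P_\infty)>1$. The minimum of $\Om$ on the ray is thus its value on the first shell, which is at least $\frac{15}4-\frac14\log15>3$. Hence $\sigma_f$ is regular, and the proof is complete.

\subsection{Classical matter}\label{sec:classical}
For a classical history, Eqs.~\eqref{Omega}, \eqref{Gamma} and \eqref{position} give the area at the island:
\beq\label{OmegaI}
\Om(I)=\tfrac12\log(kY)-\tfrac12\log(1-L/4)-\tfrac14\log4 .
\eeq
To stay away from the end of the evaporation we therefore consider curves with $-YY'\ge e^8$ after $\sigma_P$. This implies (ii) for $M_0=4$.

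\emph{Such a curve, obeying} (i) \emph{and} (iii), \emph{is realized by classical matter if and only if}
\beq\label{Pcal}
\mathcal P(\sigma)\equiv\frac{e^{-\sigma-L}}{1-L/4},\qquad L=-\frac Y{Y'},\qquad\text{\emph{is nondecreasing and at most }}P_\infty .
\eeq

Necessity is immediate. By Eq.~\eqref{position}, $\mathcal P=y_I+1/4x_I=P(v_I)$, and $v_I$ increases with time while $T\ge0$.

For sufficiency, take $F_1$ from Eq.~\eqref{F1}. The pairs $(\sigma,k)$ for which $\ell_k$ touches $Y$ at $\sigma\in[\sigma_P,\sigma_f]$ form a continuous curve, along which $L=Y/k$ decreases strictly. For each pair put $\xi=(1/L-1/4)/y_k$. At the time $\sigma$ we have $F_1+K\ge\log Y$ for all $x>0$, with equality at $x=\xi$, by the two inequalities used to prove Eq.~\eqref{dual}. So $\xi$ is a minimum and $F_1'(\xi)=-y_k$. Since $-xF_1'$ is strictly increasing, $\xi$ increases along the curve and sweeps an interval $[\xi_i,\xi_f]$.

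On this interval $h=F_1-\frac14\log x$ satisfies
\beq
-h'(\xi)=y_k+\frac1{4\xi}=\frac{e^{-\sigma-L}}{1-L/4}.
\eeq
This is nondecreasing by assumption. At a corner of $Y$ it increases automatically, since $L$ decreases at fixed $\sigma$. Hence $h$ is concave.

Continue $h$ to the left by its tangent $E_i-xP_i$ until it vanishes, and by zero before that. Here
\beq
E_i=\log k_i-\tfrac14\log(k_i-\tfrac14)+\tfrac14,\qquad6\le E_i<k_i=\xi_iP_i ,
\eeq
so the zero $x_0=E_i/P_i$ precedes $\xi_i$. Continue $h$ to the right by its tangent up to a large $x_1$, and with slope $-P_\infty$ after that. Then $T=-x^2h''\ge0$ is a classical history with $M=E_i$ and $F=h+\frac14\log x$.

On the two tangent continuations $\mu=1/4$, so $W$ is convex there by Eq.~\eqref{W}. The derivative $W'(\xi_i)$ vanishes at $\sigma_P$ and $W'(\xi_f)$ vanishes at $\sigma_f$. Since $\hat y$ decreases with $\sigma$, we have $W'(\xi_i)\le0\le W'(\xi_f)$ at all times in between. For large $x_1$ we also have $W'>0$ beyond $x_1$. The minimum of $W$ therefore lies in $[\xi_i,\xi_f]$ and equals $\log Y$. Before $\sigma_P$ the function $W$ is larger, and hence positive.

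It remains to check regularity, using $\p_y\Om>0$. For $\xi\in[\xi_i,\xi_f]$, Eq.~\eqref{OmegaI} gives $\Om(\xi,y_f)\ge\Om(\xi,y_k)>3$. For $x_0\le x<\xi_i$ we have $\Om(x,y_f)\ge\Om(x,y_{k_i})\ge\Om(\xi_i,y_{k_i})$, because $y_{k_i}<P_i$. On the ray $y_f$, Eq.~\eqref{dOmega} equals $(1/L-1/4)(e^L-1)-1/2>0$ at $\xi_f$. It increases up to $x_1$, and it is positive afterwards if $x_1$ is large. This completes the proof.

In differential form, condition (i) reads $dL/d\sigma\le-1$, while the monotonicity of $\mathcal P$ reads $dL/d\sigma\le-(4-L)/(3-L)$. To express these in terms of the entropy we use
\beq\label{slope}
\frac6N\,\p_uS=\frac{1-e^{-t}}2-\frac{e^{-t}}L .
\eeq
Dropping the exponentially small quantities $L$ and $e^{-t}$ relative to $1$, they become
\begin{align}
\p_u^2S&\le\frac6N\Big(\frac N{12}-\p_uS\Big)\Big(\p_uS+\frac N{12}\Big)&&\text{(quantum matter)},\\
\p_u^2S&\le\frac8N\Big(\frac N{12}-\p_uS\Big)\Big(\p_uS+\frac N{24}\Big)&&\text{(classical matter)}.
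\end{align}
The two slopes of the single-shell Page curve are the fixed points of the second inequality.

\section{Page times and Page transitions}
We now apply these results to the features found in Ref.~\cite{WLW}. The fraction $1/3$ and the rate $N/24$ turn out to be the extreme values for classical matter. Quantum matter can exceed both, up to $1/2$ and $N/12$.

\subsection{Purification rates and the Page time}\label{sec:rates}
After the Page time, every history has $L>\sigma_\infty-\sigma=-\log(1-e^{-t})\ge e^{-t}/(1-e^{-t}/2)$. A classical history also has $1-e^{-t}\ge\mathcal P/y_A\ge e^{-3L/4}$, and so $e^{-t}\le3L/4$. Equation~\eqref{slope} then gives
\beq\label{rates}
|\p_uS|<\frac N{12}\quad\text{(all histories)},\qquad\p_uS\ge-\frac N{24}-\frac N{12}e^{-t}\quad\text{(classical)}.
\eeq

Suppose now that all the matter arrives before the black hole has evaporated. The evaporation ends where the apparent horizon $x(y-P_\infty)=1/4$ meets $\Om=1/4$. This happens at
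\beq
t_{\rm ev}=4E_\infty,\qquad xy=\tfrac14e^{t_{\rm ev}},
\eeq
and $E_\infty=\int(q+s'^2)\,dv\ge M$. Let $t_P$ be the value of $t$ at $\sigma_P$. We claim that
\beq\label{times}
t_P<\tfrac13\,t_{\rm ev}\quad\text{(classical)},\qquad t_P<\tfrac12\,t_{\rm ev}\quad\text{(pure)}.
\eeq

For the first bound, take $t=4E_\infty/3$ in Eq.~\eqref{classical}. Then $B(\infty)=-c_0$ while $\delta<0.01<c_0$, so $Y<1$. A single shell has $t_P\ge\frac43(M-c_0)$, so the constant $1/3$ is sharp.

For the second bound, regard Eq.~\eqref{main} as defining $Y$ for all $\sigma<\sigma_\infty$. Since $\sigma_*>\sigma_\infty$, the ratio $Y/(\sigma_\infty-\sigma)$ is nondecreasing. Together with $e^{-t}<\sigma_\infty-\sigma<1/(e^t-1)$, this gives
\beq
Y\ge e^{-t}(e^{t_P}-1)\qquad(t\ge t_P).
\eeq
At $t=t_{\rm ev}$, evaluate Eq.~\eqref{Wapprox} at $z=\frac34e^t$, which lies after all the matter. There $s=0$ by purity, and we find $\log Y<-2E_\infty-0.03$. Hence $e^{t_P}<1+e^{2E_\infty-0.03}<e^{2E_\infty}$, as claimed.

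To see that the quantum bounds are sharp, take $1\ll M<\tau$ and
\beq
q=M\delta(v),\qquad s=\tfrac12\min(v,2\tau-v)\quad\text{on }[0,2\tau],
\eeq
with $s=0$ elsewhere. The black hole absorbs radiation at the Hawking temperature for a time $\tau$, and then absorbs its purifier. Here $E+x(P_\infty-P)=M+\frac14\min(v,2\tau)+O(1)$ and $P_\infty=M+O(1)$. By Eq.~\eqref{Omega} the black hole keeps a mass close to $M$ during the feeding, and $t_{\rm ev}=4M+2\tau$. Minimizing Eq.~\eqref{Wapprox} gives, up to $O(\log M)$,
\beq
\frac6NS=\begin{cases}t/2,&t\le M+\tau,\\ M+\tau-t/2,&M+\tau\le t\le2\tau,\\ M+\tau/2-t/4,&t\ge2\tau .\end{cases}
\eeq
The middle branch falls at the rate $N/12$. As $\tau/M\to\infty$ the curve becomes symmetric, and $t_P/t_{\rm ev}\to1/2$.

\subsection{Jumps of the island}\label{sec:jumps}
If $\mu\le1$ for $v>v_0$, Eq.~\eqref{W} makes $W$ strictly convex after the shell. There is then at most one QES after the shell at any time, and the Page curve is $C^1$ after the Page time. For classical matter the condition is $T\le3/4$. \emph{A classical flux of at most three times the Hawking flux never produces a second Page transition.}

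This threshold is sharp. Suppose that $\mu\ge\mu_1>1$ on an open interval $J$, late enough that $(1-1/4xy_*)^{-2}<\mu_1$ there. At a QES in $J$ we have $\hat y=y_*$, so $W$ is strictly concave nearby and the point is not a minimum. The dominant island never ends in $J$, and it can pass $J$ only by a jump. For example, let a heavy shell be followed at $v=v_0+2M$ by a classical pulse of unit duration with any fixed $T>3/4$. Equation~\eqref{Wapprox} places the island at $v-v_0=t+O(\log M)$. It therefore jumps over the pulse at a regular time.

With stronger fluxes the transitions can be placed at will. Take a single-shell curve, for which $\mathcal P=P_\infty$, on a window $[\sigma_P,\sigma_f]$ where $-YY'>e^8$. Let $\{\sigma_n\}$ be any finite or countable subset of its interior, and set
\beq
\mathcal P(\sigma)=P_\infty-\eta\sum_{\sigma_n>\sigma}2^{-n},\qquad\eta>0 .
\eeq
Solve Eq.~\eqref{Pcal} for the small root $L(\sigma)$, and put $Y=\exp(-\int_{\sigma_P}^\sigma d\sigma'/L)$. Then $L$ decreases, and so does $\sigma+L=-\log\mathcal P-\log(1-L/4)$. This is condition (i). Condition (iii) follows from $e^{-\sigma-L}<\mathcal P\le P_\infty$, and the bound on $-YY'$ survives for small $\eta$. By Sec.~\ref{sec:classical}, some classical flux produces this curve. Its transitions in $(\sigma_P,\sigma_f)$ occur exactly at the times $\sigma_n$, which may be dense.

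Between transitions the Page curve records the infalling matter. Equation~\eqref{position} gives $y_*(v)$ on every interval that the island sweeps continuously, and hence $\mu=e^v\,dy_*/dv$. For classical matter this reconstructs the flux $T(v)$ on that interval.

\subsection{Bath-removed black holes}
Finally, let a pure flux equal to the Hawking flux sustain the black hole until the time $b$:
\beq
T=M\delta(v)+\tfrac14\,\theta(v)\,\theta(b-v),\qquad s=0 .
\eeq
This is the glued geometry of Ref.~\cite{WLW}, with the initial black hole formed by collapse. Since $\mu\le1/2$ for $v>0$, the island never jumps after the Page time, whatever the value of $b$. Starting instead from an eternal black hole replaces $G$ by $\log(y_A-y)$ and $\mu_c$ by $1$, and $W$ remains strictly convex.

For $0\le v\le b$ we have $E=M+v/4$ and $y_A-P=e^{-u}+\frac14(e^{-v}-e^{-b})$. The minimum of $B$ lies at $e^{-v}=2e^{-u}-\frac12e^{-b}$ until this reaches $v=b$. Up to the error in Eq.~\eqref{classical}, the island branch is
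\beq
\frac6NS=M-\frac14\log y_A+\begin{cases}\frac12\log\left(2-\frac12e^{u-b}\right)-\frac14,&e^{u-b}\le4/3,\\[2pt] -\frac14(u-b)-c_0,&e^{u-b}\ge4/3,\end{cases}
\eeq
with $y_A\simeq P_\infty$. The two expressions match in value and in slope.

The plateau and the final decline agree with Ref.~\cite{WLW}. However, the slope passes continuously from $0$ to $-N/24$ in a retarded time of order one. The jump described there comes from matching the two asymptotic solutions across this interval.

\section{Summary and discussion}
For the whole RST-BPP family, the island formula with arbitrary infalling matter is the envelope \eqref{main}. It turns the QNEC of the incoming matter into the QNEC \eqref{qnecout} of the outgoing radiation. Conversely, every curve allowed by the outgoing QNEC and two endpoint inequalities comes from a pure incoming state, so the island formula imposes no other local constraint. Classical matter obeys the stronger condition \eqref{Pcal}.

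This also addresses the question about purification rates in Ref.~\cite{WLW}. The symmetric rate $N/12$ is the limit set by the QNEC. It is reached in the example of Sec.~\ref{sec:rates}, where the black hole absorbs at its own temperature. Evaporation into the vacuum produces entropy \cite{Zurek} and proceeds at $N/24$, and no classical feeding can speed it up beyond the exponentially small term in Eq.~\eqref{rates}.

The analysis has the following limitations. We assumed the conformal QNEC for general incoming states, and we did not consider islands with more than one endpoint. The functional \eqref{Gamma} omits the correlation between the two chiralities induced by reflection at the origin. The associated cross ratio is at most of order $L$, which is exponentially small in $M$ for a dominant island, but we have not bounded this correction for general states. The observer is sent to null infinity first, and entropies are measured relative to the vacuum. They can therefore be negative, as the incoming entropy is in the construction of Sec.~\ref{sec:general}. A different additive constant in the area term would rescale all the lines in Eq.~\eqref{main} by a common factor, and would shift the numerical thresholds and the bounds \eqref{times} by $O(1)$. It would be interesting to know whether the QNEC remains the only local constraint for disconnected radiation regions, or in theories whose area term does not separate as in Eq.~\eqref{Omega}.

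\end{document}
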